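# Volume-optimal inner and outer bounds on an Aloha-like stability region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be the set of arrival rates that $n$-user slotted Aloha can support under worst-case service rates. Xie, Walsh, and Weber bounded $\Lambda$ using polyhedra, spheres, and ellipsoids, measured each bound by its volume, and left the optimal ellipsoids undetermined. We find the asymptotically optimal volume in all three families, on both sides, with no symmetry assumption. Our results include $i)$ a polynomial-time formula for $\mathrm{vol}(\Lambda)$, which is asymptotic to $e^{1-n}/n!$, $ii)$ the exact tradeoff between the size and volume of polyhedral bounds, given by two distortion-rate functions, $iii)$ a spherical outer bound with relative excess volume $(2/3+o(1))/n$, which no quadric improves upon, $iv)$ the limit $0.7653\ldots$ for the fraction of $\Lambda$ that an ellipsoid inner bound can capture, and $v)$ bounds built from $d$ power sums whose relative error, of order $n^{1-d}$, has the optimal constant.

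## I. Introduction

Consider $n$ users sharing a slotted collision channel, where user $i$ contends with probability $p_i$ whenever it holds a packet. The arrival rates that can be supported when every queue is treated as non-empty form the set
$$\Lambda=\Big\{x\in\mathbb R_+^n:\ \exists p\in[0,1]^n:\ x_i\le x_i(p)\equiv p_i\prod_{j\ne i}(1-p_j),\ \forall i\Big\}.$$
Xie, Walsh, and Weber [1] bounded $\Lambda$ by removing simple convex sets from the unit simplex $\mathcal S$. We adopt their figure of merit, normalized as
$$\rho(\Omega)\equiv\mathrm{vol}(\Omega)/\mathrm{vol}(\Lambda).$$

### A. Motivation

The bounds in [1] are compared numerically for $n\le7$. Two problems are posed there: to find tighter ellipsoids, and to simplify a formula for $\mathrm{vol}(\Lambda)$ with super-exponentially many terms. We will see that $\rho\to\infty$ for the spherical, ellipsoid, and $(n+1)$-hyperplane outer bounds of [1], while the best spherical inner bound misses almost a quarter of $\Lambda$. This raises the question of which losses are due to the particular constructions and which are inherent in the shapes.

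### B. Related work

The set $\Lambda$ is the capacity region of the collision channel without feedback [2], and its complement in $\mathbb R_+^n$ is convex [3]. Its relation to the queueing stability region, which we do not address, is studied in [4]–[6].

The closest work is [1] and its precursor [7]. Xie and Weber [8] characterized the tradeoff on $\Lambda$ between throughput and Jain's fairness index. Our bound $\Lambda_2$ is a smooth relaxation of that tradeoff; what is new about it here is its volume and optimality.

Several ideas are borrowed. Polytope approximation has long been linked to quantization [9], and unbiased quantization is studied in [10]. We also use Gaussian quadrature [11], a change-of-measure converse [12], Maurey's sampling argument [13], Hájek's rank coupling [14], Lindeberg replacement for polynomials [15], and the Carbery–Wright inequality [16].

### C. Summary of bounds on $\Lambda$

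Table I collects the results as $n\to\infty$. Each entry in the third column comes with a construction and a matching converse. The entries in the second column are also derived in this paper.

**Table I. Volume ratios $\rho$**

| Family | Bound in [1] | Optimum | Prop. |
|---|---|---|---|
| Inner, $e^{nR}$ tangent hyperplanes | $e^{-1/2}$ (one hyperplane) | $e^{-D(R)/2}$ | 3 |
| Outer, $e^{nR}$ vertices | $\ge c\,n^{1-1/e}$ (one specific polytope) | $e^{D_{\rm u}(R)/2}$ | 3 |
| Inner, sphere or ellipsoid | $0.7653\ldots$ | $e^{1/e-1/e^2-1/2}=0.7653\ldots$ | 5, 6 |
| Outer, sphere, ellipsoid, or any quadric | $\ge c\,(e/2)^n$ | $1+\frac{2/3+o(1)}{n}$ | 4, 7 |
| First $d\ge2$ power sums (outer for even $d$, inner for odd $d$) | none | $1+(-1)^d\frac{c_d+o(1)}{n^{d-1}}$ | 8 |

### D. Organization and contributions

In §II we derive moment bounds on the radial function of $\Lambda$, and in §III we compute its volume. Polyhedra, spheres, and ellipsoids are treated in §IV, §V, and §VI, and bounds of higher order in §VII. We conclude in §VIII.

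Write $s_k(x)=\sum_ix_i^k$ and $s=s_1$. The set of probability vectors is $\partial\mathcal S$, the unit vectors are $\mathbf e_i$, and $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$. Logarithms are natural, and "w.h.p." means with probability tending to one.

The variable $X$ is unit exponential, and $\xi$ is a vector of $n$ independent copies of $X$. Then $u=\xi/s(\xi)$ is uniform on $\partial\mathcal S$ and independent of $s(\xi)$. We use the following standard facts:

- $\mathrm{Cov}(u)=\Pi/(n(n+1))$.
- In every $L^q$ with $q<\infty$, we have $n^{k-1}s_k(u)\to k!$, $u_{\max}=O(n^{-1}\log n)$, and $ns_2(u)-2=O(n^{-1/2})$.
- $ns_2(u)$ has mean $2n/(n+1)$ and variance $(4+o(1))/n$.

## II. The radial function and moment bounds

The root test of [1, §II] states that, apart from the $\mathbf e_i$, a vector $x$ is in $\Lambda$ exactly when $\prod_i(1+\delta x_i)=\delta$ for some $\delta>0$. Equivalently,
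$$\Lambda=\{\gamma\le1\},\qquad \gamma(x)\equiv\inf_{\delta>0}\frac1\delta\prod_i(1+\delta x_i).$$
The function $\gamma$ is homogeneous of degree one, so the radius of $\Lambda$ in direction $u$ is $r(u)=1/\gamma(u)$. The surface $\{\gamma=1\}$ consists of the points $x(p)$ with $p\in\partial\mathcal S$ [1], [2].

**Definition 1.** Let $\mu_x$ place a unit mass at each coordinate of $x$. For $d\ge1$ put $j=\lceil d/2\rceil$. Let $\mu_x^{(d)}$ be the $j$-point Gauss rule for $\mu_x$ if $d$ is odd, and the Gauss–Radau rule with the node $0$ and $j$ further nodes if $d$ is even. If $\mu_x$ has too few atoms for this, put $\mu_x^{(d)}=\mu_x$. Define
$$\gamma_d(x)\equiv\inf_{\delta>0}\frac1\delta\exp\int\log(1+\delta t)\,d\mu_x^{(d)}(t),\qquad\Lambda_d\equiv\{\gamma_d\le1\}.$$

The rule $\mu_x^{(d)}$ is a positive measure on $[0,x_{\max}]$, determined by $n,s_1,\dots,s_d$. For smooth $f$ there is $\tau\in[0,x_{\max}]$ with [11]
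$$\int f\,d\mu_x-\int f\,d\mu_x^{(d)}=\frac{f^{(d+1)}(\tau)}{(d+1)!}h_d(x),\qquad h_d(x)\equiv\min_P\sum_ix_i^{d+1-2j}P(x_i)^2,\tag{1}$$
where $P$ ranges over monic polynomials of degree $j$. For example, $h_2=s_3-s_2^2/s$.

**Proposition 1 (moment bounds).** The set $\Lambda_d$ is an outer bound on $\Lambda$ for even $d$ and an inner bound for odd $d$. For $d\ge2$ we have $\gamma_d\ge\gamma_2=s/B(s_2/s^2)$, where
$$B(a)\equiv(1-a)^{1/a-1},\qquad\log(eB(a))=\sum_{k\ge1}\frac{a^k}{k(k+1)}\le a.\tag{2}$$
For $v\in\partial\mathcal S$ with $v_{\max}\le1/10$,
$$\log\frac{\gamma(v)}{\gamma_d(v)}=\frac{(-1)^d}{d+1}\,h_d(v)\,\big(1+O_d(v_{\max})\big).\tag{3}$$

*Proof.* For $f(t)=\log(1+\delta t)$, the coefficient of $h_d$ in (1) is
$$\frac{(-1)^d}{d+1}\Big(\frac{\delta}{1+\delta\tau}\Big)^{d+1}.$$
Its sign gives the inclusions.

The rule $\mu_x^{(2)}$ has mass $s^2/s_2$ at its only positive node $s_2/s$, and minimizing over $\delta$ gives the formula for $\gamma_2$. Since $\log(1+\delta t)/t$ is convex, Jensen's inequality for the weight $t\,d\mu_x^{(d)}$ gives $\gamma_d\ge\gamma_2$.

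For either $\mu=\mu_v$ or $\mu=\mu_v^{(d)}$, the minimizing $\delta$ solves $\int\frac{\delta t}{1+\delta t}\,d\mu=1$. It therefore lies in $[1,1/(1-v_{\max})]$. Applying (1) on this interval gives (3). ∎

In particular,
$$e\,r(u)\le eB(s_2(u))\le e^{s_2(u)},\tag{4}$$
and for $u_{\max}\le1/10$,
$$\log(e\,r(u))=\tfrac12s_2+\tfrac12s_2^2-\tfrac13s_3+O(u_{\max}s_3).\tag{5}$$

A star-shaped set with radius $r_\Omega$ has volume $\mathbb E\,r_\Omega(u)^n/n!$. The next lemma controls such expectations.

**Lemma 1.** Let $W=e^{ns_2(u)}$. Then $\mathbb E[W^2;u_{\max}\le\frac1{10}]=O(1)$, and $\mathbb E[W;u_{\max}>\frac1{10}]=O(e^{-cn})$ for some $c>0$.

*Proof.* The event $n/2\le s(\xi)\le n$ is independent of $u$, and its probability is bounded below. On this event $ns_2(u)\le4s_2(\xi)/n$ and $\xi_i\le nu_i$. The first expectation is therefore at most a constant times
$$\mathbb E[e^{8X^2/n};X\le n/10]^n\le\big(1+\tfrac8n\mathbb E[X^2e^{0.8X}]\big)^n=O(1).$$
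As $s_2(u)\le u_{\max}$, the second is at most $n^2\int_{1/10}^1e^{nt}(1-t)^{n-2}dt$, which is exponentially small. ∎

**Definition 2.** A sequence of sets $\Omega$ is *regular* if, up to volume $O(e^{-(1+c)n}/n!)$ for some $c>0$, it equals $\{tu:u_{\max}\le1/10,\ 0\le t\le r_\Omega(u)\}$ with $e\,r_\Omega\le\exp(s_2(u)+O(1/n))$.

By Lemma 1, a star-shaped set obeying this radius bound in every direction is regular. This covers $\Lambda$, its star-shaped subsets, and $\Lambda_d$ for $d\ge2$.

**Lemma 2.** We have $(er)^n\to e$ in $L^1$, and the following hold.

1. If $\Omega$ contains a star-shaped set with $n\log(r_\Omega/r)\ge c-o_P(1)$, then $\liminf\rho(\Omega)\ge e^c$. If $\Omega$ is regular and $n\log(r_\Omega/r)\le c+o_P(1)$, then $\limsup\rho(\Omega)\le e^c$.
2. Let $d\ge2$ and let $\Omega$ be regular. If $n^d\log(r_\Omega/r)$ tends to $c$ in probability and is bounded in $L^4$ on $\{u_{\max}\le1/10\}$, then $\rho(\Omega)=1+(c+o(1))n^{1-d}$.
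3. Let $d\ge2$. If $e^{y/n^d}r(u)u\in\Omega$ w.h.p. for each fixed $y$ in an interval of length $c$, then $\rho(\Omega)\ge(c-o(1))n^{1-d}$.

*Proof.* By (5), $(er)^n\to e$ in probability, and by (4) and Lemma 1 it is uniformly integrable. Part 1 follows from Fatou's lemma and the same uniform integrability.

For part 2, use $|(er_\Omega)^n-(er)^n|\le CWn|\log(r_\Omega/r)|$. By Hölder's inequality, $n^{d-1}$ times the right side is bounded in $L^{4/3}$ on $\{u_{\max}\le1/10\}$.

For part 3, substitute $t=e^{y/n^d}r(u)$ in the radial integral, so that $d(t^n)=n^{1-d}t^n\,dy$, and apply Fatou's lemma. ∎

## III. Volume of $\Lambda$

**Proposition 2.** For $n\ge2$,
$$\mathrm{vol}(\Lambda)=\sum_{k=0}^{n(n-2)}\frac{(-1)^k}{(n+k+1)!}\,[t^k]\Big(\sum_{j=0}^{n-2}\frac{(n-2)!}{(n-2-j)!}\,t^j\Big)^{n},\tag{6}$$
where $[t^k]$ extracts a coefficient. As $n\to\infty$,
$$\mathrm{vol}(\Lambda)=\frac{e^{1-n}}{n!}\Big(1-\frac1{2n}+o\Big(\frac1n\Big)\Big).\tag{7}$$

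*Proof.* It is shown in [1, §III] that
$$\mathrm{vol}(\Lambda)=\int_{\mathcal S}(1-s(p))\prod_i(1-p_i)^{n-2}\,dp.$$
Expand each factor separately and apply Dirichlet's integral
$$\int_{\mathcal S}(1-s(p))\prod_ip_i^{j_i}\,dp=\frac{\prod_ij_i!}{(n+1+\sum_ij_i)!}.$$
Collecting terms by $k=\sum_ij_i$ gives (6).

For (7), restrict to $u_{\max}\le1/10$ and put $Y=n\log(er)-1$. By (5), $Y=(ns_2-2)/2+Y'$, where $nY'\to\frac42-\frac63=0$ in every $L^q$. Thus $\mathbb EY=-1/n+o(1/n)$ and $\mathbb EY^2=1/n+o(1/n)$. The cubic remainder of $e^Y$ has expectation $O(\mathbb E|Y|^3W)=O(n^{-3/2})$. Hence $\mathbb Ee^Y=1-1/(2n)+o(1/n)$. ∎

Formula (6) takes $O(n^4)$ arithmetic operations. For $n=2$ and $n=3$ it gives $1/6$ and $13/630$.

**Remark 1.** The ratios quoted in Table I for the polyhedral bounds and the outer bounds of [1] now follow.

- The best single hyperplane is $s\le\beta\equiv(1-1/n)^{n-1}$. Since $e\beta=1+1/(2n)+O(n^{-2})$, it has $\rho\to e^{-1/2}$.
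- The outer ellipsoid with center $c\mathbf 1$ lies in $\{s\ge nc-\sqrt{nc(nc-1)}\}\subseteq\{s\ge1/2\}$. Every ellipsoid or spherical outer bound of [1] therefore contains $\{s<1/2\}$, and has $\rho$ at least of order $(e/2)^n$.
- The polyhedral outer bound contains $\{x\in\mathcal S:s<\alpha+(1-\alpha)x_{\max}\}$, with $e\alpha=1+O(1/n)$. As $u_{\max}\ge n^{-1}\log n$ with probability bounded below, its ratio is at least of order $n^{1-1/e}$.

## IV. Polyhedral inner and outer bounds on $\Lambda$

A finite set of controls induces two bounds [1, §IV]. The corresponding boundary points serve as points of tangency for one and as vertices for the other.

**Definition 3.** For finite $\mathcal C\subset\partial\mathcal S$, let
$$\Lambda_{\rm pi}(\mathcal C)\equiv\bigcup_{p\in\mathcal C}\Big\{x\in\mathcal S:(\mathbf 1-p)^{\mathsf T}x\le\prod_i(1-p_i)\Big\},$$
$$\Lambda_{\rm po}(\mathcal C)\equiv\mathcal S\setminus\big(\mathrm{conv}\{x(p):p\in\mathcal C\}+\mathbb R_+^n\big).$$
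By [3], these are inner and outer bounds on $\Lambda$, up to boundaries. Define also
$$D(R)\equiv\inf\{\mathbb E(Y-X)^2:Y\ge0,\ I(X;Y)\le R\},$$
and let $D_{\rm u}(R)$ be the same infimum under the further constraint $\mathbb E[Y|X]=X$.

We have $D(0)=1$ and $D_{\rm u}(0)=\infty$. Unbiased randomized rounding to a coarse grid shows that $D_{\rm u}(R)<\infty$ for $R>0$. Both functions are convex, hence continuous on $(0,\infty)$.

**Proposition 3 (optimal polyhedral bounds).** If $M_n\ge1$ and $n^{-1}\log M_n\to R\in[0,\infty)$, then
$$\sup_{|\mathcal C|\le M_n}\rho(\Lambda_{\rm pi}(\mathcal C))\to e^{-D(R)/2},\qquad\inf_{|\mathcal C|\le M_n}\rho(\Lambda_{\rm po}(\mathcal C))\to e^{D_{\rm u}(R)/2}.$$

Thus subexponentially many hyperplanes do no better than one, and subexponentially many vertices cannot keep $\rho$ bounded. The proof uses two source coding lemmas.

**Lemma 3.** Let $G_n$ be events determined by $\xi$, with probabilities bounded below. Conditionally on $G_n$, let $Z\in\mathbb R_+^n$ take at most $e^{nR+o(n)}$ values, with $\mathbb E\|Z\|^2=O(n)$. Let $K$ be an independent uniform index. Then along a subsequence $(nu_K,Z_K)$ converges in law to a pair $(X,Y)$ with $I(X;Y)\le R$. If $\mathbb E[Z|u]=nu$, then $\mathbb E[Y|X]=X$.

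*Proof.* The pairs are tight. By the law of large numbers, $nu_K$ and $\xi_K$ have the same limit, which is unit exponential.

Let $\nu$ be the law of $X$. The relative entropy of $(\xi,Z)$ with respect to $\nu^{\otimes n}\otimes\mathrm{law}(Z)$ is
$$I(\xi;Z)-\log\Pr(G_n)\le nR+o(n).$$
By superadditivity, data processing, and convexity, this is at least $n$ times the relative entropy of $(\xi_K,Z_K)$ with respect to $\nu\otimes\mathrm{law}(Z_K)$. Lower semicontinuity gives $I(X;Y)\le R$.

Bounded second moments let us pass to the limit in $\mathbb E[(Z_K-nu_K)f(nu_K)]=0$ for bounded continuous $f$. This proves the last claim. ∎

**Lemma 4.** Let $Y$ be finite-valued with $I(X;Y)<R'$, and fix $k$. One can draw a random codebook of at most $e^{nR'}$ words, independent of $\xi$, and select words $z^1,\dots,z^k$ from it, with the following property. The law of $(\xi,z^1,\dots,z^k)$ is within $o(1)$ in total variation of that of $n$ independent copies of $(X,Y_1,\dots,Y_k)$, where the $Y_j$ are conditionally independent copies of $Y$ given $X$.

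*Proof.* Choose $I(X;Y)<R''<R'$. Split the codebook into $k$ equal lists, with all letters drawn independently from the law of $Y$. Accept a word $z$ with probability $e^{-nR''}\Pr(z|\xi)/\Pr(z)$ if this is at most one, and reject it otherwise.

By the law of large numbers, the excluded words have probability $o_P(1)$ under $\Pr(\cdot|\xi)$. Each list therefore contains an accepted word w.h.p. Take the first from each list; its conditional law is $\Pr(\cdot|\xi)$ restricted to the words not excluded. ∎

*Proof of Prop. 3.*

**Step 1: inner bounds.** The hyperplane for $p$ has radius $r_p(u)=\prod_i(1-p_i)/(1-p^{\mathsf T}u)$. For $u_{\max}\le1/10$,
$$\log(er_p)\le\tfrac12\|u\|^2-\tfrac12\|p-u\|^2+u_{\max}^2.$$
If $p_{\max}=O(1/n)$, the reverse inequality holds with $-O(n^{-2})$ in place of the last term. By (5),
$$n\log(r_p/r)\le-\tfrac n2\|p-u\|^2+o_P(1)\tag{8}$$
uniformly in $p$, with equality when $p_{\max}=O(1/n)$.

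Suppose that $\min_{p\in\mathcal C}n\|p-u\|^2\le D(R)-\eta$ with probability bounded below along a subsequence. Lemma 3, with $Z=np$ for the minimizing $p$, then contradicts the definition of $D$. Lemma 2 gives the upper bound on $\rho$.

For $R=0$ this is attained by $p=\mathbf 1/n$. For $R>0$, choose a finite-valued $Y$ with $I(X;Y)<R$ and distortion at most $D(R)+\eta$. Replacing $Y$ by $\mathbb E[X|Y]$, we may assume $\mathbb EY=1$. Apply Lemma 4 with $k=1$, and use the controls $z/s(z)$ for codewords with $s(z)\ge n/2$. For some realization of the codebook, $\min_pn\|p-u\|^2\le D(R)+2\eta$ w.h.p. Now (8) and Lemma 2 give the matching lower bound.

**Step 2: the radius of an outer bound.** We may add the $\mathbf e_i$ to $\mathcal C$, as this shrinks $\Lambda_{\rm po}$ and does not change the rate. Let $\mathcal V\subset\partial\mathcal S$ be the set of directions of the vertices, and put
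$$\gamma_{\mathcal V}(x)\equiv\max\Big\{\sum_{v\in\mathcal V}\lambda_v\gamma(v):\ \lambda\ge0,\ \sum_v\lambda_vv=x\Big\}.$$
This function is homogeneous and superadditive, and $\Lambda_{\rm po}=\{\gamma_{\mathcal V}<1\}$. For $x=u$, the weights define a random direction $V\in\mathcal V$ with $\mathbb E[V|u]=u$.

**Step 3: outer converse.** Suppose that $n(1-\gamma_{\mathcal V}(u)/e)\le y$ with probability bounded below along a subsequence. Condition on this event, and let $V$ be given by the maximizing weights.

Taking $\delta=1$ gives $\gamma(v)\le e^{1-\Phi(v)}$, where
$$\Phi(v)\equiv\sum_i\big(v_i-\log(1+v_i)\big)\in\big[\tfrac14\|v\|^2,\tfrac12\big].$$
Hence $n\,\mathbb E(1-e^{-\Phi(V)})\le y$, and Lemma 3 applies to $Z=nV$. For fixed $L$, uniformly in $v$,
$$1-e^{-\Phi(v)}\ge(\tfrac12-o(1))\sum_i\min(v_i,L/n)^2.$$
Letting $n\to\infty$ and then $L\to\infty$ gives
$$2y\ge\mathbb EY^2=2+\mathbb E(Y-X)^2\ge2+D_{\rm u}(R).$$
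So for every $y<1+D_{\rm u}(R)/2$ we have $n\log(e/\gamma_{\mathcal V})\ge y$ w.h.p. Lemma 2 gives the lower bound on $\rho$.

**Step 4: outer construction.** Let $R>0$ and fix a small $\eta>0$. Choose $Y\ge0$ with $\mathbb E[Y|X]=X$, $I(X;Y)<R$, and $\mathbb EY^2\le2+D_{\rm u}(R)+\eta$.

First put into $\mathcal V$ all $v\in\partial\mathcal S$ with $Nv$ integral, where $N=\lceil n/L\rceil$. For a large fixed $L\ge1$ there are at most $e^{nR/2}$ of these. The empirical distribution $V$ of $N$ samples from a probability vector $v$ has mean $v$, and $\mathbb E\|V\|^2\le\|v\|^2+1/N$. By (4) and Jensen's inequality,
$$\gamma_{\mathcal V}(w)\ge e\,s(w)\exp\big(-s_2(w)/s(w)^2-1/N\big)\qquad(w\ge0,\ w\neq0).\tag{9}$$
In particular, $\Lambda_{\rm po}$ is regular.

Put $\varepsilon=\eta/L$. Approximate $Y$ in $L^2$ by a finite-valued non-negative function of $Y$, and apply Lemma 4 with some $R'<R$ and a large $k$. For any prescribed $\vartheta>0$, this yields a codebook containing, w.h.p., words $z^1,\dots,z^k$ with average $\bar z$ such that
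$$\|\bar z-\xi\|^2\le\vartheta n,\qquad\|z^j\|^2\le(\mathbb EY^2+\eta)n,\qquad s(z^j)\ge(1-\eta)n.$$

Let $J=\{i:(1-\varepsilon)\bar z_i>\xi_i\}$. For every $t>0$, w.h.p.
$$|J|/n\le2t+\vartheta/(\varepsilon t)^2.$$
So $|J|/n$, and with it $\sum_{i\in J}\xi_i^2/n$, can be made arbitrarily small by decreasing $\vartheta$.

Replace the coordinates of each $z^j$ in $J$ by zero. The codebook enlarged by all modifications of this size still has rate below $R$. Add the directions of its non-zero words to $\mathcal V$.

For small $\vartheta$, the modified words satisfy $s(z^j)\ge(1-2\eta)n$. The remainder $w=\xi-(1-\varepsilon)\bar z$ is now non-negative, and $\|w-\varepsilon\xi\|^2\le\varepsilon^2n/4$. Hence w.h.p. $\varepsilon n/3\le s(w)\le2\varepsilon n$ and $s_2(w)\le4\varepsilon^2n$. By (9), and by (2) and (4),
$$\gamma_{\mathcal V}(w)/e\ge s(w)-O(\varepsilon L),\qquad\gamma(z^j)/e\ge s(z^j)-\frac{s_2(z^j)}{2s(z^j)}-o(1).$$
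Superadditivity now gives
$$\gamma_{\mathcal V}(\xi)/e\ge s(\xi)-1-\tfrac12D_{\rm u}(R)-O(\eta).$$
Divide by $s(\xi)\sim n$, apply Lemma 2, and let $\eta\to0$. ∎

## V. Spherical inner and outer bounds on $\Lambda$

The outer spheres of [1] pass through the $\mathbf e_i$. We instead fit the sphere to directions with $s_2(u)\approx2/n$, where the volume of $\Lambda$ is concentrated.

**Definition 4.** Define $\Psi$ on $[1/e,1]$ by $\Psi(B(a))=aB(a)^2$. Let $T$ be its tangent line at $B(2/n)$, and put
$$\Lambda_{\rm so}\equiv\{x\in\mathcal S:\|x\|^2\ge T(s(x))\}.$$
Since $T$ is affine, this is $\mathcal S$ with an open ball removed.

**Proposition 4 (spherical outer bound).** For all large $n$, $\Lambda\subseteq\Lambda_{\rm so}$, and
$$\rho(\Lambda_{\rm so})=1+\frac{2/3+o(1)}n.$$

*Proof.*

**Step 1: validity.** By Prop. 1, every $x\in\Lambda$ with $s\ge1/e$ satisfies $s_2\ge\Psi(s)$. Let
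$$g=(\log B)'=\sum_{k\ge0}\frac{a^k}{k+2}\le\frac1{2(1-a)}.$$
Then $\Psi'(B(a))=B(a)(2a+1/g(a))$. This is at least $2B(a)$, and near $a=0$ it equals $\frac2e(1+\frac56a+O(a^2))$.

Thus $\Psi$ is convex on some interval $[1/e,t_1]$, and $\Psi'\ge2t_1>\Psi'(1/e)$ beyond it. For large $n$ it follows that $T\le\Psi$ on $[1/e,1]$, and $T\le0$ to the left of $1/e$. This proves the inclusion.

Write the defining inequality as $s\le b_0+b_1s_2$. Then $b_0=1/e+O(n^{-2})$ and $0<b_1\le e/2$.

**Step 2: directions with $u_{\max}>1/10$.** Points with $x_{\max}<1/100$ have $s<1/10$, so their volume is negligible.

For the other points of $\Lambda_{\rm so}$, let $\tau\ge1/100$ be the sum of the $100$ largest coordinates. Then $s_2\le\tau^2+\tau/100$. If $\tau\le2/3$, this gives $s-\tau\le b_0-\tau/20$. If $\tau>2/3$, then $s-\tau<1/3$. These points therefore occupy volume at most
$$n^{100}(b_0-1/2000)^{n-100}/(n-100)!,$$
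which is negligible in the sense of Def. 2.

**Step 3: the remaining directions.** The function $t\mapsto b_0+b_1t^2s_2(u)-t$ has slope at most $-1/2$ on $[0,1]$. Its root $r_{\rm so}$ is at most $0.51$, so $er_{\rm so}\le1+s_2(u)+O(n^{-2})$. Hence $\Lambda_{\rm so}$ is regular.

At $t=B(s_2(u))$ the same function equals $b_1(\Psi(t)-T(t))=O((s_2(u)-2/n)^2)$. By (3),
$$\log(r_{\rm so}/r)=\tfrac13(s_3-s_2^2)(1+O(u_{\max}))+O((s_2-2/n)^2).$$
Multiplied by $n^2$, this tends to $(6-4)/3$ in $L^4$. Apply Lemma 2. ∎

**Remark 2.** There is a simpler sphere valid for every $n\ge2$. Since $\Psi'(s)\ge2s\ge2/e$, the tangent at $1/e$ also lies below $\Psi$. This gives
$$\|x-e^{-1}\mathbf 1\|^2\ge(n-2)/e^2\qquad(x\in\Lambda).$$
The last step of the proof acquires the extra term $\frac5{24}s_2^2$, so this bound has $\rho=1+(3/2+o(1))/n$.

On the inner side, [1, §V] proves that the sphere through the $\mathbf e_i$ and $(\beta/n)\mathbf 1$ gives
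$$\Lambda_{\rm si}^*=\Big\{x\in\mathcal S:\ s\le\beta+(1-\beta)\frac{s_2-\beta^2/n}{1-\beta^2/n}\Big\}\subseteq\Lambda.$$

**Proposition 5 (spherical inner bound).** Let $y^*\equiv\frac12+\frac1e(1-\frac1e)$. Then $\liminf\rho(\Lambda_{\rm si}^*)\ge e^{y^*-1}=0.7653\ldots$

*Proof.* Since $ns_2(u)\to2$, the first radius $t$ at which the defining inequality becomes an equality satisfies $n\log(et)\to y^*$ in probability. Apply Lemma 2. ∎

## VI. Ellipsoid inner and outer bounds on $\Lambda$

We now show that no ellipsoid, whatever its center and axes, improves asymptotically on the two spheres of §V. This gives the asymptotic values of both ellipsoid optimization problems in [1, §VI].

### A. The inner bound

**Proposition 6.** If $\mathcal E_n$ are open ellipsoids with $\mathcal S\setminus\mathcal E_n\subseteq\Lambda$, then $\limsup\rho(\mathcal S\setminus\mathcal E_n)\le e^{y^*-1}$.

*Proof.* Write $\mathcal E_n=\{q<0\}$, where $q$ has quadratic part $x^{\mathsf T}Hx$ with $H$ positive definite. Put $A=\Pi H\Pi$, and scale $q$ so that $\mathrm{tr}A=1$. We have $q\le0$ on $\mathcal S\setminus\Lambda$, and by continuity at each $\mathbf e_i$.

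By Lemma 2, $\Lambda$ differs from $\{s\le e^{1/n-1}\}$ by a set of volume $o(\mathrm{vol}\,\Lambda)$. Hence
$$\rho(\mathcal S\setminus\mathcal E_n)=\int_{-\infty}^1e^{y-1}\Pr\big(q(e^{y/n-1}u)\ge0\big)\,dy+o(1).$$
It suffices to show that the probability tends to zero for each $y>y^*$. Suppose it is at least $\eta>0$ along a subsequence. Put $t=e^{y/n-1}$, and fix a small $\varepsilon>0$.

**Step 1: localization.** Let $A''$ be $A$ with its $k$ largest eigenvalues replaced by zero, so that $\|A''\|_F^2\le1/k$. The form $\xi^{\mathsf T}A''\xi$ has mean at most $1$ and variance $O(1/k)$. For a large fixed $k$, therefore, $n^2u^{\mathsf T}A''u\le1+\varepsilon$ outside an event of probability $\eta/2$.

The coordinates of $n\Pi u$ along the $k$ leading eigenvectors have bounded variance. By pigeonholing, there is an event $G$ of probability at least $c=c(\eta,\varepsilon)>0$ on which

- $q(tu)\ge0$,
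- $n^2u^{\mathsf T}A''u\le1+\varepsilon$, and
- those $k$ coordinates lie in a set of diameter $\sqrt\varepsilon$.

With $\bar u=\mathbb E[u|G]$, it follows that
$$0\le\mathbb E[q(tu)|G]\le q(t\bar u)+(1+2\varepsilon)t^2/n^2.\tag{10}$$
The covariance of $u$ gives $\|\bar u-\mathbf 1/n\|^2\le1/(cn^2)$. Also $\Pr(u_i<c/(2n))\le c/2$, so $\bar u_i\ge c/(4n)$ for every $i$.

**Step 2: reproducing the variance at the corners.** Put
$$\theta=(1+3\varepsilon)\frac{t^2}n,\qquad x'=\frac{t\bar u-\theta\mathbf 1/n}{1-\theta}.$$
For large $n$ we have $x'\ge0$, and
$$n\log(e\,s(x'))\to y-(1+3\varepsilon)\tfrac1e\big(1-\tfrac1e\big).$$
This limit exceeds $1/2$ if $\varepsilon$ is small. The direction of $x'$ has $s_2=(1+o(1))/n$, so (2) and (4) show that $x'\in\mathcal S\setminus\Lambda$.

Let $Z$ equal $x'$ with probability $1-\theta$, and each $\mathbf e_i$ with probability $\theta/n$. Then $q(Z)\le0$, $\mathbb EZ=t\bar u$, and $\mathrm{Cov}(Z)\succeq\theta\Pi/n$. Therefore
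$$0\ge\mathbb Eq(Z)\ge q(t\bar u)+(1+3\varepsilon)t^2/n^2,$$
contradicting (10). ∎

### B. The outer bound

The outer converse does not need convexity. Its idea is that a quadratic polynomial cannot separate typical vectors from certain nearly two-valued vectors with the same $s$ and $s_2$, and the latter lie deeper in $\Lambda$.

**Proposition 7.** Let $q_n$ be polynomials of degree at most two with $q_n\ge0$ on $\Lambda$. Then
$$\rho(\{x\in\mathcal S:q_n(x)\ge0\})\ge1+\frac{2/3-o(1)}n.$$

We use the Carbery–Wright inequality [16]: under a log-concave probability measure in any dimension, a non-zero polynomial $Q$ of degree at most two satisfies
$$\Pr\big(|Q|\le\varepsilon(\mathbb EQ^2)^{1/2}\big)\le C\sqrt\varepsilon,$$
with $C$ absolute. We also need an estimate for permuted vectors. Write $|f|_4=(n^{-1}\sum_if_i^4)^{1/4}$.

**Lemma 5.** Let $A$ be symmetric with $A\mathbf 1=0$ and $\mathrm{tr}A=0$, and let $\ell\perp\mathbf 1$. For fixed vectors $f,g$ and a uniform random permutation $\sigma$,
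$$\mathbb E(\ell^{\mathsf T}f_\sigma)^2\le C\|\ell\|^2|f|_4^2,\qquad\mathbb E(f_\sigma^{\mathsf T}Ag_\sigma)^2\le C\|A\|_F^2|f|_4^2|g|_4^2.$$

*Proof.* Expand the second square. The expectation multiplying $A_{ij}A_{kl}$ depends only on which indices coincide, and Hölder's inequality bounds it by $|f|_4^2|g|_4^2$.

By inclusion–exclusion, the sum of $A_{ij}A_{kl}$ over each coincidence pattern is a fixed combination of sums in which some indices are identified and the rest are unrestricted. Such a sum vanishes if an index appears only once. Otherwise it equals $(\mathrm{tr}A)^2$, $\|A\|_F^2$, or $\sum_iA_{ii}^2$. The same argument proves the first inequality. ∎

*Proof of Prop. 7.* By part 3 of Lemma 2, applied to the part of the bound outside $\Lambda$, it suffices to show that $q_n(e^{y/n^2}r(u)u)\ge0$ w.h.p. for each $y\in(0,2/3)$. Suppose this fails along a subsequence.

**Step 1: reduction to independent coordinates.** Condition on the order statistics of $u$. We obtain $\eta>0$ and deterministic vectors
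$$x=\frac sn(\mathbf 1+\kappa a),\qquad\sum_ia_i=0,\qquad\|a\|^2=n,$$
with the following properties:

- $\log\gamma(x)=y/n^2$ and $\kappa=1+O(n^{-2/5})$;
- the empirical law of $a$ converges, with its fourth moment, to the law of $X-1$;
- $q_n<0$ on at least a fraction $\eta$ of the permutations of $x$.

On the sphere $\{z\perp\mathbf 1:\|z\|^2=n\}$ we can write
$$q_n\big(\tfrac sn(\mathbf 1+\kappa z)\big)=Q(z)\equiv c+\ell^{\mathsf T}z+z^{\mathsf T}Az,$$
with $\ell$ and $A$ as in Lemma 5. Scale $q_n$ so that $c^2+\|\ell\|^2+\|A\|_F^2=1$.

Let $\zeta=\xi-\mathbf 1$, and arrange $a$ in the rank order of $\zeta$. The result $a_\sigma$ is a uniform permutation of $a$, and $|a_\sigma-\zeta|_4\to0$ in probability. Applying Lemma 5 conditionally on the order statistics of $\zeta$ gives $Q(a_\sigma)-Q(\zeta)\to0$ in probability.

The terms $1$, $\ell_i\zeta_i+A_{ii}(\zeta_i^2-1)$, and $\zeta_i\zeta_j$ for $i<j$ are orthogonal, so $\mathbb EQ(\zeta)^2$ is bounded below. By the Carbery–Wright inequality, there is $\varepsilon>0$ with
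$$\Pr(Q(\zeta)<-4\varepsilon)\ge\eta/2.$$

**Step 2: replacement by two-valued coordinates.** Put $\iota_i=\ell_i^2+\sum_jA_{ij}^2$ and $J=\{i:\iota_i>n^{-1/4}\}$, so that $|J|\le n^{1/4}$. Choose $b<1$ so close to $1$ that $y+(1/b-b)/3<2/3$.

Let $\zeta'$ agree with $\zeta$ on $J$. Off $J$, let its coordinates be independent with mean zero and values in $\{-b,1/b\}$. These have variance $1$ and third moment $1/b-b$. Put $\omega=\sum_{i\notin J}A_{ii}^2$, and pass to a subsequence along which one of two cases holds.

*Case 1: $\omega\to0$.* The term $\sum_{i\notin J}A_{ii}(z_i^2-1)$ tends to zero in $L^2$ for both $z=\zeta$ and $z=\zeta'$. The rest of $Q$ is affine in each $z_i$ with $i\notin J$, and the slope has third absolute moment $O(\iota_i^{3/2})$.

Replace these coordinates one at a time. Since the first two moments agree, Taylor's formula shows that the expectation of a smooth bounded test function changes by $O(\sum_{i\notin J}\iota_i^{3/2})=O(n^{-1/8})$. Hence $\Pr(Q(\zeta')<-\varepsilon)\ge\eta/4$.

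*Case 2: $\omega$ is bounded below.* Multiply $\zeta_i'$ by $(1-tA_{ii})^{1/2}=1+O(tn^{-1/8})$ for each $i\notin J$, where $t$ is a large constant. Then $\mathbb EQ(\zeta')=c-t\omega$, while the variance has a limit superior bounded independently of $t$. For large enough $t$, again $\Pr(Q(\zeta')<-\varepsilon)\ge\eta/4$.

**Step 3: the contradiction.** In both cases the empirical mean and variance of $\zeta'$ are $O_P(n^{-1/2})$ and $1+O_P(n^{-1/2})$. Standardize $\zeta'$ to a vector $z$ on the sphere. Then $Q(z)=Q(\zeta')+o_P(1)$.

The vector $x'=\frac sn(\mathbf 1+\kappa z)$ is non-negative w.h.p. Off $J$ this holds because $b<1$. On $J$ it holds because $\min_{i\in J}\xi_i\ge n^{-1/3}$ w.h.p.

The vectors $x$ and $x'$ have the same $s$ and $s_2$, and hence the same $\gamma_2$. For their directions, $n^2h_2$ tends to $2$ and to $1/b-b$, respectively. By (3),
$$n^2\log\gamma(x')\to y-\tfrac23+\tfrac13(1/b-b)<0$$
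in probability. So with positive probability $x'\in\Lambda$ and $q_n(x')<0$, a contradiction. ∎

## VII. Inner and outer bounds of higher order

The limits of §VI can be passed by using more power sums. Say that a measurable subset of $\mathbb R_+^n$ has *order $d$* if membership in it depends only on $s_1,\dots,s_d$. This includes every set defined by inequalities between symmetric polynomials of degree at most $d$.

**Proposition 8.** Fix $d\ge2$, and let
$$c_d\equiv\frac{\lceil d/2\rceil!\,(\lfloor d/2\rfloor+1)!}{d+1},$$
so that $c_2=2/3$, $c_3=1$, and $c_4=12/5$. Then
$$\rho(\Lambda_d)=1+(-1)^d(c_d+o(1))\,n^{1-d}.$$
Moreover, $|\rho(\Omega)-1|\ge(c_d-o(1))n^{1-d}$ for every outer bound $\Omega$ of even order $d$, and for every inner bound $\Omega$ of odd order $d$.

*Proof.* The empirical moments of $nu$ converge to those of $X$. With $j=\lceil d/2\rceil$, the norm formula for Laguerre polynomials gives, in probability,
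$$n^dh_d(u)\to\min_P\int_0^\infty t^{d+1-2j}P(t)^2e^{-t}dt=j!\,(d+1-j)!.$$
Since $0\le h_d\le s_{d+1}$, the first claim follows from (3) and Lemma 2.

For the converse, let $\nu$ be the quadrature rule of Def. 1 for the law of $X$, and let $\nu'$ be its $(d+1)$-point Gauss rule. The measure $(1-\varepsilon)\nu+\varepsilon\nu'$ has the same first $d$ moments as $X$, and at least $d$ positive atoms.

Round its weights to multiples of $1/n$. The map from the positions of $d$ positive atoms to the first $d$ moments has a non-singular Vandermonde Jacobian. By the inverse function theorem, w.h.p. we can move these atoms by $o(1)$ so as to match the first $d$ empirical moments of $nu$ exactly.

This produces $u'\in\partial\mathcal S$ with the same $s_1,\dots,s_d$ as $u$, and with $u'_{\max}=O(1/n)$. Applying (1) to $f(t)=t^{d+1}$ shows that $n^dh_d(u')=O_d(\varepsilon)+o(1)$. As $\gamma_d(u')=\gamma_d(u)$, (3) gives
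$$n^d\log\frac{r(u')}{r(u)}=(-1)^dc_d+O_d(\varepsilon)+o_P(1).$$

A set of order $d$ contains $tu$ exactly when it contains $tu'$. An outer bound must therefore contain $tu$ for $t\le r(u')$, and an inner bound must exclude $tu$ for $t>r(u')$. Apply part 3 of Lemma 2 to $\Omega\setminus\Lambda$ or to $\Lambda\setminus\Omega$, and let $\varepsilon\to0$. ∎

## VIII. Conclusion

We have determined the best volumes asymptotically attainable by polyhedral, spherical, and ellipsoid bounds on $\Lambda$. A single sphere gives an outer bound with vanishing relative error, and its leading error term is optimal among all quadrics. On the inner side no ellipsoid captures more than $0.7653\ldots$ of the volume in the limit, whereas three power sums capture all but a fraction of order $n^{-2}$. Polyhedral bounds require exponentially many points, at rates given by distortion-rate functions.

The optimality statements are asymptotic, and we have not identified the optimal ellipsoids for a fixed $n\ge3$. A second remaining question is the analogue of Prop. 3 for outer polyhedra counted by their facets.

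## References

[1] N. Xie, J. M. Walsh, and S. Weber, "Properties of an Aloha-like stability region," *IEEE Trans. Inf. Theory*, DOI 10.1109/TIT.2016.2640302; arXiv:1408.3469.

[2] J. Massey and P. Mathys, "The collision channel without feedback," *IEEE Trans. Inf. Theory*, vol. 31, pp. 192–204, 1985.

[3] K. Post, "Convexity of the nonachievable rate region for the collision channel without feedback," *IEEE Trans. Inf. Theory*, vol. 31, pp. 205–206, 1985.

[4] B. Tsybakov and V. Mikhailov, "Ergodicity of the slotted Aloha system," *Probl. Peredachi Inf.*, vol. 15, no. 4, pp. 73–87, 1979.

[5] V. Anantharam, "The stability region of the finite-user slotted Aloha protocol," *IEEE Trans. Inf. Theory*, vol. 37, pp. 535–540, 1991.

[6] C. Bordenave, D. McDonald, and A. Proutiere, "Asymptotic stability region of slotted-Aloha," arXiv:0809.5023.

[7] N. Xie and S. Weber, "Geometric approximations of some Aloha-like stability regions," *Proc. IEEE ISIT*, 2010; arXiv:1006.5686.

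[8] N. Xie and S. Weber, "On the Aloha throughput-fairness tradeoff," arXiv:1605.01557.

[9] P. M. Gruber, "Optimum quantization and its applications," *Adv. Math.*, vol. 186, 2004.

[10] G. Pagès and B. Wilbertz, "Intrinsic stationarity for vector quantization: foundation of dual quantization," *SIAM J. Numer. Anal.*, vol. 50, 2012.

[11] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation*. Oxford University Press, 2004.

[12] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[13] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–1981.

[14] J. Hájek, "Some extensions of the Wald–Wolfowitz–Noether theorem," *Ann. Math. Statist.*, vol. 32, 1961.

[15] E. Mossel, R. O'Donnell, and K. Oleszkiewicz, "Noise stability of functions with low influences: invariance and optimality," *Ann. of Math.*, vol. 171, 2010.

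[16] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, vol. 8, 2001.
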